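# Exotic localities and linear groups over division algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper starts from Chermak's [Ch2]. We keep its language of fusion systems and localities, and we write conjugation on the right.

Let $(\mathcal L,\Delta,S)$ be a proper locality on $\mathcal F$. It is shown in [Ch2] that $\Delta$ can be enlarged, in essentially one way, until it contains every subcentric subgroup. A locality which has the identity subgroup among its objects is a finite group. So the expansion can never reach a group when $\mathcal F$ is *exotic*, that is, when $\mathcal F$ is not the fusion system of a finite group. One would like to know what an exotic locality is a part of.

Leary and Stancu [LS] and Robinson [Rob] realize every saturated fusion system in an infinite group. Their groups are assembled from $\mathcal F$ itself, and so do not explain why $\mathcal F$ exists. Broto, Levi and Oliver [BLO4] have shown that a locally finite group never produces an exotic system on a finite $p$-group. We shall see that classical groups over local fields do.

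Let $p$ be an odd prime and let $k$ be a field which is algebraic over $\mathbb F_\ell$, where $\ell\ne p$. Let $\zeta$ be a primitive $p$-th root of unity, and assume that $e=[k(\zeta):k]$ is greater than 1. We consider the *finite case*, where $k$ is finite, and the *compact case*, where $k(\zeta)$ contains all $p$-power roots of unity. Let $n\ge p$ and let $r$ divide $e$. The reflection group $G(e,r,n)$ consists of the monomial matrices whose non-zero entries are $e$-th roots of unity, with product an $(e/r)$-th root of unity. It is the Weyl group of a saturated fusion system $\mathcal F(k,r,n)$, defined as follows.

- In the compact case, $\mathcal F(k,r,n)$ is the fusion system of the $p$-compact group $X(e,r,n)$, known as a *generalized Grassmannian*. Quillen [Q2] obtained $X(e,1,n)$ from general linear groups. The whole family was constructed by Notbohm [No], using homotopy colimits.
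- In the finite case, $\mathcal F(k,r,n)$ is the subsystem of index $r$ in the fusion system of $GL_{en}(k)$. These systems were found by Broto and Møller [BM] and by Ruiz [Ru].

For $r>2$ the finite systems are exotic. As far as we know they are, for fixed $p$, the only known source of exotic simple systems on $p$-groups of unbounded derived length. The generalized Grassmannians include all but five of the exotic simple $p$-compact groups whose Weyl group has order divisible by $p$.

Let $O$ be one of the following:

- the field $k((t))$;
- a finite extension of $\mathbb Q_\ell$ with residue field $k$ and uniformizer $t$;
- one of the rings $k[t^{\pm1}]$ and $k[t^{\pm1/p^\infty}]$.

Let $D$ be the cyclic $O$-algebra of degree $e$ generated by $O[\zeta]$ and an element $\tau$, where $\tau^e=t$ and $\tau$ induces a generator of the Galois group. When $O$ is a field, $D$ is a division algebra. Write $\mathrm{Nrd}$ for the reduced norm on $GL_n(D)$, and $SL_n(D)$ for its kernel.

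**Theorem A1.** *Let $G$ be the group of all $g\in GL_n(D)$ such that $\mathrm{Nrd}(g)$ is an $r$-th power in $O^\times$.*

(a) *$G$ has a Sylow $p$-subgroup $S$, and $\mathcal F_S(G)\cong\mathcal F(k,r,n)$.*

(b) *Suppose that $p\nmid n$, or that $O=k[t^{\pm1/p^\infty}]$. Then $S$ is a Sylow $p$-subgroup of $SL_n(D)$, and $\mathcal F_S(SL_n(D))\cong\mathcal F(k,e,n)$.*

For example, let $D$ be a division algebra of degree 4 over $\mathbb Q_2$. Then $SL_6(D)$ has a Sylow 5-subgroup of order $5^7$, and its 5-fusion system is simple and exotic. The mechanism is easy to describe. The translations in the affine Weyl group act on the diagonal $p$-torsion by field automorphisms, and so the affine Weyl group of $SL_n(D)$ acts through its finite quotient $G(e,e,n)$.

Over the last of our rings, the group also recovers the locality and its $p$-adic homotopy type. All groups are regarded here as discrete groups.

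**Theorem A2.** *Take $O=k[t^{\pm1/p^\infty}]$. Let $G$ be as in Theorem A1, or let $G=SL_n(D)$ and $r=e$. Set $\mathcal F=\mathcal F_S(G)$.*

(a) *In the finite case, $C_G(P)=Z(P)\times\Theta(P)$ for each $P\in\mathcal F^c$, where $\Theta(P)$ is abelian and uniquely $p$-divisible. The transporter category of $G$ on $\mathcal F^c$, modulo $\Theta$, is the centric linking system $\mathcal L$ of $\mathcal F$, and $BG^\wedge_p\simeq|\mathcal L|^\wedge_p$.*

(b) *In the compact case, $BG^\wedge_p\simeq BX(e,r,n)$.*

By the Appendix to [Ch1], a centric linking system is equivalent to a proper locality whose set of objects is $\mathcal F^c$. Thus (a) describes these exotic localities by matrices. Point (b) constructs the generalized Grassmannians without obstruction theory, in the way that $\mathbf G(\overline{\mathbb F}_\ell)$ yields the $p$-completion of a compact Lie group [FM].

One can then say exactly which of the modular simple $p$-compact groups come from algebraic groups.

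**Theorem B.** *Let $p$ be any prime, and let $X$ be a connected $p$-compact group whose Weyl group $W$ is irreducible and of order divisible by $p$. The following are equivalent.*

(1) *There is a connected reductive group $\mathbf G$ over some field $K$, such that $\mathbf G(K)$ has a Sylow $p$-subgroup on which its fusion system is that of $X$.*

(2) *$(W,p)$ is not one of $(G_{12},3)$, $(G_{24},2)$, $(G_{29},5)$, $(G_{34},7)$.*

The first exception comes from a Ree group ${}^2F_4$ (see [BM]), and the second is the Dwyer–Wilkerson group $DI(4)$. We make no claim about the other known exotic systems on finite $p$-groups.

Section 1 lists the results taken from the literature. Sections 2 and 3 treat Sylow subgroups and fusion, and are elementary. Section 4 computes the homology of $G$ from its action on buildings, and Theorems A1 and A2 are completed in section 5. Theorem B is proved in section 6. The classification of the finite simple groups enters only through the quoted fact that the systems in question are exotic.

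## Section 1: Fusion systems and classifying spaces

Homology and cohomology have coefficients in $\mathbb F_p$ unless others are indicated. A group is *acyclic* if it has the homology of a point. Uniquely $p$-divisible abelian groups are acyclic.

**Definition 1.1.** A *Sylow $p$-subgroup* of a group $G$ is a $p$-subgroup $S$ which contains a conjugate of every $p$-subgroup of $G$. The fusion system $\mathcal F_S(G)$ consists of the conjugation maps $c_g:P\to Q$, for $P,Q\le S$ and $g\in G$ with $P^g\le Q$.

For finite $S$ we define saturation as in [Ch2, 6.1]: every subgroup has a conjugate which is fully automized and receptive. A saturated subsystem $\mathcal E$ of $\mathcal F$ on $S$ has *index prime to $p$* if $Aut_{\mathcal E}(P)\ge O^{p'}(Aut_{\mathcal F}(P))$ for all $P\le S$. Its *index* is then $|Aut_{\mathcal F}(S):Aut_{\mathcal E}(S)|$.

**Theorem 1.2** ([Ru], [BM], [OR]). *Let $k$ be finite and let $n\ge p$. For each divisor $r$ of $e$, the $p$-fusion system of $GL_{en}(k)$ has exactly one saturated subsystem $\mathcal F(k,r,n)$ of index prime to $p$ whose index is $r$. It is exotic if $r>2$, and simple if $r=e>2$.*

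**Theorem 1.3** ([BLO2, 5.8]). *Let $\mathcal L$ be a centric linking system for a saturated fusion system $\mathcal F$ on a finite $p$-group $S$. Then restriction identifies $H^*(|\mathcal L|)$ with the ring of $\mathcal F$-stable elements of $H^*(S)$.*

**Theorem 1.4** ([Q2, Theorem 3] and [Q1, section 3]). *Let $p$ be odd, let $L$ be a finite field with $p$ dividing $|L^\times|$, and let $\mu$ be the Sylow $p$-subgroup of $L^\times$.*

(a) *Inclusion induces an isomorphism $H_*((L^\times)^m)_{Sym(m)}\to H_*(GL_m(L))$.*

(b) *Let $\Sigma$ be a Sylow $p$-subgroup of $Sym(m)$. Then $H^*(\mu\wr\Sigma)$ is detected on abelian subgroups of exponent dividing $|\mu|$.*

**(1.5)** We need the following facts about $p$-compact groups.

(a) [DW, section 9]. Let $B$ be a simply connected $p$-complete space whose cohomology is a polynomial algebra on generators of degrees $2d_1,\dots,2d_n$. Then $B=BX$ for a connected $p$-compact group $X$ of rank $n$, with Weyl group of order $d_1\cdots d_n$. A map to $X$ from a torus $T$ of rank $n$ is a maximal torus if $H^*(BT)$ is finite over $H^*(B)$.

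(b) [AGMV], [AG], [CE]. Let $X$ be connected, with irreducible Weyl group $W$. If $W$ is rational then $X$ is the $p$-completion of a compact connected Lie group. Otherwise $X$ is determined by the reflection group $W$. If $W$ is not rational and $p$ divides $|W|$, then either $W=G(e,r,n)$ with $2<e\mid p-1$ and $n\ge p$, or $(W,p)$ is one of
$$(G_{12},3),\quad(G_{24},2),\quad(G_{29},5),\quad(G_{31},5),\quad(G_{34},7).$$
For $p$ odd, $X(e,r,n)$ denotes the unique connected $p$-compact group whose Weyl group is $G(e,r,n)$ acting on $\mathbb Z_p^n$.

(c) [BLO3, section 10 and 3.6]. $X$ has a Sylow subgroup $f:BS\to BX$, where $S$ is an extension of $(\mathbb Z/p^\infty)^n$ by a Sylow $p$-subgroup of $W$. Every map to $BX$ from the classifying space of a discrete $p$-toral group factors, up to homotopy, through a homomorphism to $S$. The fusion system of $X$ consists of the injections $\phi:P\to Q$ for which $B\phi$ commutes with $f$ up to homotopy. It is generated by the automorphisms of its centric subgroups.

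(d) [BLO3, 8.10 and 6.3]. Let $k$ be algebraic over $\mathbb F_\ell$, $\ell\neq p$. Two injections of a discrete $p$-toral group into $GL_m(k)$ are conjugate if they induce homotopic maps to $BGL_m(k)^\wedge_p$.

## Section 2: Linear groups over cyclic algebras

The following setup is in force through section 5.

**Hypothesis 2.1.** Let $p,k,e,O$ and $t$ be as in the Introduction, and let $n\ge1$.

(1) If $O$ is a field, set $K=O$ and $\Gamma=\mathbb Z$, and let $v:O^\times\to\Gamma$ be the valuation.

(2) Otherwise $O=k[t^\Gamma]$, where $\Gamma$ is $\mathbb Z$ or $\mathbb Z[1/p]$. Set $K=k$, and define $v$ on $O^\times=k^\times t^\Gamma$ by $v(ct^\gamma)=\gamma$.

Set $L=K(\zeta)$, a cyclic extension of degree $e$, and let $\sigma$ generate its Galois group. For a finite extension $E$ of $K$ set $O_E=O\otimes_KE$. Then
$$D=\bigoplus_{i=0}^{e-1}\tau^iO_L,\qquad \tau^e=t,\qquad \tau^{-1}x\tau=x^\sigma\quad(x\in O_L).$$
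Set $H=GL_n(D)$, acting on the right $D$-module $M=D^n$ of columns. Let $\mu$ be the group of $p$-power roots of unity in $L$, and let $T=\mu^n$ be the corresponding diagonal subgroup of $H$. Let $\Sigma$ be a Sylow $p$-subgroup of the group of permutation matrices, and set $S=T\Sigma$.

The reduced norm $\mathrm{Nrd}:H\to O^\times$ is the determinant on $M$, regarded as a free right $O_L$-module. Write $\mathrm{Nm}$ for the norm from $O_L$ to $O$. Thus
$$\mathrm{Nrd}(g)=\mathrm{Nm}(\det g)\ \text{ for } g\in GL_n(O_L),\qquad \mathrm{Nrd}(diag(\tau,1,\dots,1))=\pm t.$$
As $e$ divides $p-1$ we have $\Gamma/e\Gamma=\mathbb Z/e$. Define a surjective homomorphism
$$\nu:H\to\mathbb Z/e,\qquad \nu(g)=v(\mathrm{Nrd}(g))+e\Gamma .$$
Notice that $\nu$ vanishes on $GL_n(O_L)$.

In case (2), the group generated by $\tau$ and $t^\Gamma$ is isomorphic to $\Gamma$. We write its elements as $\tau^\gamma$, so that $t^\gamma=\tau^{e\gamma}$. Then $D=\bigoplus_{\gamma\in\Gamma}\tau^\gamma L$. Thus $D$ is the skew Laurent polynomial ring $L[\tau^{\pm1}]$, or the union of the skew Laurent polynomial rings
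$$D_j=L[\tau^{\pm1/p^j}]\qquad(j\ge0).$$

**Lemma 2.2.**

(a) *$\mathrm{Nm}(O_L^\times)=v^{-1}(e\Gamma)$.*

(b) *Finitely generated projective $D$-modules are free.*

(c) *Let $E$ be a finite extension of $L$. Then $E\otimes_KD\cong M_e(O_E)$, and finitely generated torsion-free $O_E$-modules are free.*

*Proof.* The norm from $k(\zeta)$ to $k$ is surjective, since $k$ is a union of finite fields. This gives (a) in case (2). It also gives (a) in case (1), where $L/K$ is unramified and $K$ is complete.

In case (1) the element $t$ then has order $e$ modulo norms, so $D$ is a division algebra. In case (2), $D$ is an ascending union of (non-commutative) principal ideal domains. This yields (b).

The cyclic algebra $D$ is split by $O_L$, and $O_E$ is a field or an ascending union of principal ideal domains. Thus (c) holds. $\square$

The next result is classical.

**Lemma 2.3.** *Let $P$ be a finite $p$-group and let $U$ be a non-trivial irreducible $KP$-module. Then $U$ is induced from the module $L$ for some subgroup of $P$, acting through a homomorphism to $\mu$. Moreover $End_{KP}(U)$ is a field containing $L$.*

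*Proof.* The module $U$ is induced from a primitive module $U_0$ for a subgroup $P_0$. Here $U_0$ is non-trivial, since $U$ is not a permutation module. By Clifford's theorem every abelian normal subgroup of $P_0/C_{P_0}(U_0)$ is cyclic. As $p$ is odd, that group is itself cyclic.

Thus $U_0=K(\xi)$ for a $p$-power root of unity $\xi\ne1$. If $\xi\notin L$ then $[K(\xi):K(\xi^p)]=p$, and $U_0$ is imprimitive. So $U_0=L$, and $L$ acts on $U$ commuting with $P$. Finally, Schur indices are 1 for $p$-groups with $p$ odd [Roq]. $\square$

**Proposition 2.4.** *Let $P$ be a $p$-subgroup of $H$. There are pairwise non-isomorphic, non-trivial, irreducible $KP$-modules $U_1,\dots,U_s$, each satisfying the conclusions of 2.3, such that*
$$M\cong D^{m_0}\oplus\bigoplus_{i=1}^s(U_i\otimes_LD)^{m_i}\tag{$*$}$$
*compatibly with $P$ and $D$, where $D^{m_0}=C_M(P)$. The summand $U_i\otimes_LD$ depends up to isomorphism only on the $KP$-module $U_i$. Setting $E_i=End_{KP}(U_i)$, we have*
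$$C_H(P)=GL_{m_0}(D)\times\prod_{i=1}^sGL_{m_i}(O_{E_i}).$$
*Further, $P$ is $H$-conjugate to a subgroup of $S$.*

*Proof.* Suppose first that $P$ is finite, and decompose $M$ by the central idempotents of $KP$. The component $C_M(P)$ is free over $D$ by 2.2(b).

Let $U$ be a non-trivial irreducible $KP$-module, with endomorphism field $E$, and set $d=\dim_EU$. The $U$-component of $M$ is a module for
$$M_d(E)\otimes_KD^{op}\cong M_{de}(O_E),$$
and it is finitely generated and torsion-free over $O_E$. By 2.2(c) and Morita equivalence, it is a direct sum of copies of the standard module $O_E^{de}$. That module has endomorphism ring $O_E$. Now $U\otimes_LD$ is free of rank $de$ over $O_E$, so it is the standard module. This gives $(*)$ and the description of $C_H(P)$.

By 2.3 there is then a $D$-basis of $M$ on which $P$ acts by monomial matrices with entries in $\mu$. So $P$ is conjugate into $S$.

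Now let $P$ be arbitrary. As $P$ is a periodic linear group, it is locally finite. In the finite case $S$ is finite, and hence so is $P$. We may therefore assume that we are in the compact case.

By $(*)$, the $K$-span in $M_n(D)$ of any finite subgroup of $P$ has dimension at most $1+en^2$. So some finite subgroup $P_0$ has the same span as $P$. The decomposition $(*)$ for $P_0$ is then a decomposition for $P$, and $C_H(P)=C_H(P_0)$.

It remains to see that each $U_i$ is monomial for $P$. As $L$ contains all $p$-power roots of unity, $U_i$ is an absolutely irreducible $LP_0$-module. Suppose that $U_i$ is written as a direct sum of $L$-lines permuted by $P_0$. By Frobenius reciprocity, each line is the full eigenspace for a character of its stabilizer. So there are only finitely many such decompositions. Each finite overgroup of $P_0$ in $P$ preserves one of them by 2.3, and hence $P$ preserves one of them. $\square$

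**Corollary 2.5.** *Let $P$ be a $p$-subgroup of $H$.*

(a) *$\nu(C_H(P))=0$ if $C_M(P)=0$, and otherwise $\nu(C_H(P))=\mathbb Z/e$.*

(b) *There is a power $d$ of $p$ such that $\mathrm{Nrd}(C_H(P))$ contains $\mathrm{Nm}(O_L^\times)^d$. If $p\nmid n$ one may take $d=1$.*

(c) *$\mathcal F_S(H)=\mathcal F_S(GL_{en}(k))$, where $S$ acts in the natural way on $k(\zeta)^n$.*

*Proof.* In a basis adapted to $(*)$, the factors $GL_{m_i}(O_{E_i})$ consist of matrices over $O_L$. This gives (a).

The decomposition $(*)$ writes $M$ as a sum of $P$-invariant free summands whose ranks are powers of $p$. One of them has rank 1 if $p\nmid n$. Let $x\in O_L^\times$ act as a scalar matrix on one summand, of rank $d$, and trivially on the others. This matrix centralizes $P$ and has reduced norm $\mathrm{Nm}(x)^d$, whence (b).

For $P\le S$ we have $M=L^n\otimes_LD$. So by 2.4, an injection $P\to S$ is induced in $H$ if and only if it preserves the isomorphism type of the $KP$-module $L^n$. This is (c) when $K=k$. For $K=k((t))$ one extends scalars from $k$. For $K$ of characteristic 0 one reduces modulo the maximal ideal, which preserves and reflects isomorphism of representations of finite $p$-groups. $\square$

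## Section 3: Sylow subgroups and fusion

For $r$ dividing $e$ set $H_r=\nu^{-1}(r\mathbb Z/e)$. This is a normal subgroup of index $r$ in $H$. Set $\mathcal F_r=\mathcal F_S(H_r)$.

**Hypothesis 3.1.** $Y$ is a subgroup of $O^\times$, and either $O^\times/Y$ is $p$-divisible or $p\nmid n$. Set
$$G=\{g\in H\mid \mathrm{Nrd}(g)\in Y\},\qquad r=|\Gamma:v(Y)+e\Gamma|.$$

The groups in Theorem A1 correspond to $Y=(O^\times)^r$ and $Y=1$. They satisfy 3.1, since $O^\times$ is uniquely $p$-divisible when $\Gamma=\mathbb Z[1/p]$. As $e>1$, the group $O^\times$ has no $p$-torsion, so $G$ contains every $p$-subgroup of $H$.

Let $\Omega$ be an orbit of $\Sigma$ on $\{1,\dots,n\}$. Let $\tau_\Omega$ be the diagonal matrix with entry $\tau$ on $\Omega$ and entry 1 elsewhere. Then $\tau_\Omega$ normalizes $T$ and $S$, and $\nu(\tau_\Omega)=|\Omega|$. This is a power of $p$, and hence a generator of $\mathbb Z/e$. Thus:

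**(3.2)** $H=H_r\langle\tau_\Omega\rangle$, where $\tau_\Omega\in N_H(S)\cap N_H(T)$.

**Proposition 3.3.** *Assume 3.1. Then $S$ is a Sylow $p$-subgroup of $G$, and $\mathcal F_S(G)=\mathcal F_r$.*

*Proof.* Let $P$ be a $p$-subgroup of $G$. We first show that
$$H_r=C_{H_r}(P)\,G.\tag{$*$}$$
Set $N=\mathrm{Nm}(O_L^\times)$, so that $\mathrm{Nrd}(H_r)\le YN$ by 2.2(a). Let $d$ be as in 2.5(b), with $d=1$ if $p\nmid n$. It suffices to show that $YN=YN^d$.

We may suppose that $O^\times/Y$ is $p$-divisible. Write $1=ae+bd$, and let $x\in N$. Then $x^a\in Yu^d$ for some $u\in O^\times$, and so $x\in Y(u^ex^b)^d$. Since $u^e\in N$, this proves $(*)$.

By 2.4 and 3.2 there exists $g\in H_r$ with $P^g\le S$. By $(*)$, for any such $g$ the map $c_g$ is induced on $P$ by an element of $G$. Both assertions follow. $\square$

The automorphism $\sigma$ acts on $\mu$ as a root of unity $\omega\in\mathbb Z_p^\times$ of order $e$. In this way $G(e,1,n)$ acts on $T$.

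**Lemma 3.4.** *$N_H(T)$ is the group of monomial matrices with entries in $O_L^\times\langle\tau\rangle$, and $Aut_{\mathcal F_r}(T)=G(e,r,n)$.*

*Proof.* The coordinate lines of $M$ are the isotypic components for $T$, so $N_H(T)$ permutes them. An element of $D^\times$ which normalizes $\mu$ induces a power of $\sigma$ on $L$, and the centralizer of $L$ in $D$ is $O_L$. This identifies $N_H(T)$.

An element $g\in N_H(T)$ acts on $T$ as a monomial matrix whose non-zero entries have product $\omega^{\nu(g)}$. This gives the second assertion. $\square$

**Proposition 3.5.** *In the finite case, $\mathcal F_r$ is a saturated subsystem of index prime to $p$ in $\mathcal F_1$, and its index is $r$.*

*Proof.* By 2.5(c), $\mathcal F_1$ is the fusion system of the finite group $GL_{en}(k)$ on its standard Sylow $p$-subgroup. So $\mathcal F_1$ is saturated. By 3.2, each $\mathcal F_r$-conjugacy class of subgroups contains a subgroup $Q$ which is fully normalized in $\mathcal F_1$. Then $Q$ is fully automized in $\mathcal F_1$, and hence in $\mathcal F_r$. We show that $Q$ is receptive in $\mathcal F_r$.

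Let $\phi=c_g:P\to Q$ be an isomorphism with $g\in H_r$. Since $Q$ is receptive in $\mathcal F_1$, there exists $h\in gC_H(Q)$ with $(N_\phi)^h\le N_S(Q)$. If $C_M(Q)=0$ then $h\in H_r$ by 2.5(a), and we are done.

So suppose that $M_0=C_M(Q)$ is non-zero, and let $M'$ be the sum of the other isotypic components for $Q$. Let $S'$ be the projection of $N_S(Q)$ to $GL(M')$. Let $S_0$ be a Sylow $p$-subgroup of $GL(M_0)\cong GL_{m_0}(D)$ which contains the other projection. Then $S_0\times S'$ is a $p$-group which contains $N_S(Q)$ and normalizes $Q$. It is conjugate into $S$, and $Q$ is fully normalized, so $N_S(Q)=S_0\times S'$.

Now apply 3.2 to $GL(M_0)$. We obtain an element $u$ which centralizes $Q$ and normalizes $N_S(Q)$, and such that $\nu(u)$ generates $\mathbb Z/e$. Some $hu^j$ then lies in $H_r$, and it provides the required extension of $\phi$. Thus $\mathcal F_r$ is saturated.

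For every $P\le S$, the group $Aut_{H_r}(P)$ is normal in $Aut_H(P)$ with index dividing $r$. For $P=S$ the index is $r$, by 3.2 and 2.5(a). $\square$

**Lemma 3.6.** *The system $\mathcal F_r$ is the same for the three rings $k[t^{\pm1}]$, $k[t^{\pm1/p^\infty}]$ and $k((t))$.*

*Proof.* The first ring is contained in the other two, compatibly with $S$ and $\nu$. By 2.5(c), any $\mathcal F_1$-homomorphism $\phi:P\to S$ is induced by a matrix $g$ defined over the first ring. By 2.5(a), over any of the three rings, $\phi$ lies in $\mathcal F_r$ if and only if $C_M(P)\ne0$ or $\nu(g)\in r\mathbb Z/e$. $\square$

## Section 4: Buildings and homology

In this section and the next, $O=k[t^{\pm1/p^\infty}]$, and $G$ is as in 3.1 with $Y$ a $p$-divisible subgroup of $O^\times$. Set $W=G(e,r,n)$. Our aim is the following result.

**Theorem 4.1.** *Inclusion induces an isomorphism $H_*(T)_W\to H_*(G)$. Equivalently, restriction is an isomorphism $H^*(G)\to H^*(T)^W$.*

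Homology commutes with ascending unions, so we may assume throughout this section that $k$ is finite. Let $\mathbb F$ be an algebraic closure of $\mathbb F_p$. Let $\chi:O^\times\to\mathbb F^\times$ be a character of finite order, and view it as an $H$-module by way of $\mathrm{Nrd}$. Let $\widetilde T=(L^\times)^n$ be the diagonal subgroup of $GL_n(L)$. By 3.4,
$$N_H(T)=\widetilde T\rtimes\widetilde W,\qquad \widetilde W=\tau^\Gamma\wr Sym(n).$$
Set $\widetilde W_j=\widetilde W\cap GL_n(D_j)$.

**(4.2)** Let $\mathcal X_0$ be the extended Bruhat–Tits building of $GL_n$ over the division ring $L((\tau))$. Thus $\mathcal X_0$ is the space of norms on $L((\tau))^n$; see [BT]. It is a contractible ordered simplicial complex, whose $m$-simplices are the chains of $L[[\tau]]$-lattices
$$\Lambda_0\supsetneq\Lambda_1\supsetneq\cdots\supsetneq\Lambda_m\supseteq\Lambda_0\tau .$$
The norms for which the standard basis is orthogonal form a subcomplex $\mathbb R^n$, the standard apartment. It is fixed pointwise by $\widetilde T$. The group $\widetilde W_0$ acts on it by integer translations and by permutations of the coordinates.

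Define $\mathcal X_j$ in the same way, with $\tau^{1/p^j}$ in place of $\tau$, and scaled so that $\tau^\gamma$ translates by $\gamma$. Extension of scalars gives a continuous $GL_n(D_j)$-equivariant map $\mathcal X_j\to\mathcal X_{j+1}$, which is the identity on $\mathbb R^n$.

The next two lemmas are stated for $D_0$. They hold with the same proofs for every $D_j$. The first adapts to skew polynomials a method of Soulé [So].

**Lemma 4.3.** *The kernel $J$ of the evaluation map $GL_n(L[\tau])\to GL_n(L)$ at $\tau=0$ is acyclic, and $\chi$ is trivial on $J$.*

*Proof.* We use the building $\mathcal X'$ of norms on $L((\tau^{-1}))^n$. Write norms additively, so that $\alpha(bf)=\alpha(b)+\deg f$ for a vector $b$ and a scalar $f$. For $x\in\mathbb R^n$ set
$$\alpha_x(f_1,\dots,f_n)=\max_i(x_i+\deg f_i).$$
Let $Q$ be the subcomplex consisting of those $\alpha_x$ with $x_1\le\cdots\le x_n$. We claim that each orbit of $GL_n(L[\tau])$ on $\mathcal X'$ meets $Q$ exactly once.

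Let $\alpha$ be a norm. For each real $c$, only finitely many vectors in $L[\tau]^n$ have norm at most $c$. So there is a basis $b_1,\dots,b_n$ of $L[\tau]^n$ for which $\sum\alpha(b_i)$ is as small as possible. Suppose that this basis is not orthogonal, so that for some scalars $f_i$ we have
$$\alpha\Big(\sum b_if_i\Big)<\max_i(\alpha(b_i)+\deg f_i).$$
We may discard the terms which do not attain the maximum, and replace each remaining $f_i$ by its leading term. Let $f_h$ have the least degree among these, and multiply on the right by $f_h^{-1}$. The result is a vector $b_h+\sum_{i\ne h}b_if_i'$ with $f_i'\in L[\tau]$, whose norm is less than $\alpha(b_h)$. This contradicts the choice of basis.

Thus $\alpha$ is conjugate to some $\alpha_x\in Q$. Here $x$ is determined by the function
$$c\mapsto\dim_L\{b\in L[\tau]^n\mid\alpha(b)\le c\}=\sum_i\max(0,\lfloor c-x_i\rfloor+1),$$
and the claim follows.

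The stabilizer of $\alpha_x\in Q$ consists of the invertible matrices with $\deg g_{ih}\le x_h-x_i$. These are block triangular, with constant diagonal blocks. So the stabilizer meets $J$ in a finite $\ell$-group. Its image in $GL_n(L)$ is the standard parabolic subgroup $P_x$ determined by the equalities among the $x_i$. Hence
$$J\backslash\mathcal X'=(GL_n(L)\times Q)/\sim,\qquad (g,\alpha_x)\sim(g',\alpha_x)\iff gP_x=g'P_x .$$
Scaling $x$ to 0 contracts this space to a point.

As $\mathcal X'$ is contractible and the stabilizers in $J$ are $\ell$-groups, we get $H_*(J)=H_*(J\backslash\mathcal X')$. So $J$ is acyclic. As the quotient is simply connected, $J$ is generated by the stabilizers. Since $O^\times$ has no $\ell$-torsion, $\mathrm{Nrd}$ is trivial on $J$. $\square$

**Lemma 4.4.**

(a) *The orbits of $\widetilde W_0$ on the simplices of $\mathbb R^n$ correspond bijectively to the orbits of $GL_n(D_0)$ on the simplices of $\mathcal X_0$.*

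(b) *Let $s$ be a simplex of $\mathbb R^n$, with stabilizers $W_s$ in $\widetilde W_0$ and $H_s$ in $GL_n(D_0)$. Then inclusion induces an isomorphism $H_*(\widetilde T;\chi)_{W_s}\to H_*(H_s;\chi)$.*

*Proof.* Every lattice has a triangular basis whose diagonal entries are powers of $\tau$ and whose other entries are Laurent polynomials. So $GL_n(D_0)$ is transitive on lattices. The stabilizer of the standard lattice is $GL_n(L[\tau])$, and it induces $GL_n(L)$ modulo $\tau$. Thus the orbit of a simplex is determined by the dimensions of the successive quotients in its chain. The same is true of $\widetilde W_0$ acting on $\mathbb R^n$, and this proves (a).

In (b) we may assume that $\Lambda_0$ is the standard lattice. Then $H_s/J$ is a parabolic subgroup of $GL_n(L)$, with a Levi factor $R=\prod GL_{n_i}(L)$, and $W_s=\prod Sym(n_i)$. The unipotent radical is an $\ell$-group on which $\chi$ is trivial. So 4.3 gives $H_*(R;\chi)\cong H_*(H_s;\chi)$.

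If $\chi$ is trivial on $\mathrm{Nm}(L^\times)$, then (b) follows from 1.4(a) and the Künneth formula.

Otherwise $H_*(\widetilde T;\chi)=0$. Choose $u\in L^\times$ with $\chi(\mathrm{Nm}(u))\ne1$, and choose a monomial Sylow $p$-subgroup $P$ of $R$. Let $z$ be the diagonal matrix with entry $u$ on one $P$-orbit of coordinates and entry 1 elsewhere. Then $z$ centralizes $P$, so $z$ acts on $H_*(P;\chi)$ as the scalar $\chi(z)\ne1$. But $H_*(P;\chi)$ maps onto $H_*(R;\chi)$, on which $z$ acts trivially. So $H_*(R;\chi)=0$ as well. $\square$

The $p$-power roots of $t$ are used in the next result, to remove the homology contributed by the translations.

**Proposition 4.5.** *Inclusion induces an isomorphism $H_*(\widetilde T;\chi)_{\widetilde W}\to H_*(H;\chi)$.*

*Proof.* Set $A_q=H_q(\widetilde T;\chi)$. Let $C_*$ denote either simplicial or singular chains over $\mathbb F$. Since $\widetilde T$ fixes the apartment pointwise, there are chain maps given in degree $m$ by
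$$(C_m(\mathbb R^n)\otimes A_q)_{\widetilde W_j}\longrightarrow H_q(GL_n(D_j);\,C_m(\mathcal X_j)\otimes\chi).\tag{1}$$
For simplicial chains, (1) is an isomorphism by 4.4 and Shapiro's lemma.

When a group acts on an ordered simplicial complex, the map from the complex to its singular complex is a weak equivalence on the fixed points of every subgroup. The inclusion of simplicial chains in singular chains is therefore an equivariant chain homotopy equivalence. So for singular chains (1) is a quasi-isomorphism.

From now on we use singular chains. The maps (1) are then compatible as $j$ varies. The complex $\varinjlim C_*(\mathcal X_j)$ is a resolution of $\mathbb F$ by $H$-modules. By (1), its hyperhomology spectral sequence has the form
$$E^2_{m,q}=H_m\big((C_*(\mathbb R^n)\otimes A_q)_{\widetilde W}\big)\ \Longrightarrow\ H_{m+q}(H;\chi).$$
Here $E^2_{0,q}=(A_q)_{\widetilde W}$, and the edge homomorphism is the map in the statement. It remains to show that $E^2_{m,q}=0$ for $m>0$.

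Let $V$ be the graded vector space $H_*(L^\times;\chi)$, on which $\gamma\in\Gamma$ acts by way of $\tau^\gamma$. We may assume that $V\ne0$. Then $\chi$ is trivial on $GL_n(L)$, and $A_*=V^{\otimes n}$ with the usual action of the wreath product.

Let $\mathrm{Sing}(\mathbb R)$ be the singular simplicial set of $\mathbb R$, and form the simplicial graded vector space
$$\mathcal V=\mathbb F[\mathrm{Sing}(\mathbb R)]\otimes_\Gamma V .$$
Write $\mathrm{Sym}^n(U)=(U^{\otimes n})_{Sym(n)}$ for a graded vector space $U$, with the Koszul sign rule. We have $\mathrm{Sing}(\mathbb R^n)=\mathrm{Sing}(\mathbb R)^n$. So, compatibly with faces and degeneracies,
$$(C_m(\mathbb R^n)\otimes A_*)_{\widetilde W}=\mathrm{Sym}^n(\mathcal V_m).\tag{2}$$

The group $\Gamma$ acts freely on the simplices of the contractible simplicial set $\mathrm{Sing}(\mathbb R)$. So $\pi_m(\mathcal V)=H_m(\Gamma;V)$. Now $\Gamma=\mathbb Z[1/p]$ acts on $V$ through a finite quotient. That quotient has order prime to $p$, and the kernel is uniquely $p$-divisible. Hence $H_m(\Gamma;V)=0$ for $m>0$.

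As we are working over a field, the Dold–Kan correspondence shows that $\mathcal V$ is simplicially homotopy equivalent to the constant object $V_\Gamma$. A functor applied levelwise preserves simplicial homotopies [Do]. So $\mathrm{Sym}^n(\mathcal V)$ is homotopy equivalent to a constant object, and (2) yields $E^2_{m,q}=0$ for $m>0$. $\square$

*Proof of Theorem 4.1.* Let $Z=O^\times$ be the group of central scalar matrices, and set $G'=GZ$. Both $Z$ and $G\cap Z=\{z\mid z^{en}\in Y\}$ are uniquely p-divisible, and $G/(G\cap Z)=G'/Z$. So inclusion induces an isomorphism $H_*(G)\cong H_*(G')$.

By 2.2(a), $\mathrm{Nrd}$ maps $N_H(T)$ onto $O^\times$. Thus $H=G\,N_H(T)$, and $H/G'\cong O^\times/Y(O^\times)^{en}$ is a finite abelian $p'$-group. The module $C=\mathbb F[H/G']$ is then a direct sum of characters $\chi$. So Shapiro's lemma and 4.5 yield
$$H_*(G';\mathbb F)=H_*(H;C)\cong H_*(\widetilde T;C)_{\widetilde W}=(H_*(T;\mathbb F)\otimes C)_{N_H(T)}=H_*(T;\mathbb F)_{N_{G'}(T)}.$$
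This isomorphism is induced by the inclusion of $T$ in $G'$. Finally, $N_{G'}(T)$ acts on $T$ as $W$, by 3.3 and 3.4. $\square$

## Section 5: Theorems A1 and A2

We keep the hypothesis of section 4, and we set $\mathcal F=\mathcal F_S(G)=\mathcal F_r$.

**Lemma 5.1.** *In the finite case, let $P\in\mathcal F^c$. Then $C_G(P)$ is abelian, and $C_G(P)=Z(P)\times\Theta(P)$ with $\Theta(P)$ uniquely $p$-divisible.*

*Proof.* A $p$-element of $C_H(P)$ generates with $P$ a $p$-subgroup of $G$, and this subgroup is $G$-conjugate into $S$. As $P$ is centric, every $p$-element of $C_H(P)$ therefore lies in $Z(P)$.

In the notation of 2.4 this forces $m_0=0$, since $P$ acts trivially on $D^{m_0}$. It also forces $m_i\le1$ for $i>0$, since otherwise $diag(\zeta,1,\dots,1)$ is not central in $GL_{m_i}(O_{E_i})$.

So $C_H(P)$ is a product of groups $E_i^\times\times t^\Gamma$ with $E_i$ finite. That is, $C_H(P)=Z(P)\times\Theta$, where $\Theta$ is abelian and uniquely $p$-divisible. As $O^\times/Y$ has no $p$-torsion, the group $\Theta(P)=\Theta\cap G$ is uniquely $p$-divisible as well. $\square$

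Let $\mathcal T$ be the category with objects $\mathcal F^c$ and morphism sets $\{g\in G\mid P^g\le Q\}$. The group $\Theta(P)$ is the largest $p$-divisible subgroup of $C_G(P)$. So $\Theta(Q)\le\Theta(P)^g$ whenever $P^g\le Q$. There is then a quotient category $\mathcal L$ of $\mathcal T$, whose morphisms $P\to Q$ are the cosets $\Theta(P)g$.

By 5.1, $Z(P)$ acts freely on $Mor_{\mathcal L}(P,Q)$, with orbit set $Hom_{\mathcal F}(P,Q)$. The other two axioms for a centric linking system [BLO2, 1.7] are identities which hold already in $G$. So $\mathcal L$ is the centric linking system of $\mathcal F$.

**Proposition 5.2.** *In the finite case, the maps $|\mathcal L|\leftarrow|\mathcal T|\to BG$ induce isomorphisms in cohomology.*

*Proof.* For the first map we argue as in [BLO1, 1.3]. Let $\pi:\mathcal T\to\mathcal L$ be the projection. The lifts of any morphism with source $P$ form a free $\Theta(P)$-orbit. So the undercategory $P\downarrow\pi$ deformation retracts to the one-object category of $\Theta(P)$, and is therefore acyclic. The homological form of Quillen's Theorem A now gives $H^*(|\mathcal L|)\cong H^*(|\mathcal T|)$.

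By 1.3, $H^*(|\mathcal T|)$ is then the ring of stable elements in $H^*(S)$. An abelian subgroup of $S$ of exponent dividing $|\mu|$ is diagonalizable over $L$. It is therefore $\mathcal F$-conjugate into $T$, by 3.2. So 1.4(b) shows that the second of the maps
$$H^*(G)\longrightarrow H^*(|\mathcal T|)\longrightarrow H^*(T)^W$$
is injective. The composite is an isomorphism by 4.1, and hence so is the first map. $\square$

**Proposition 5.3.** *In the compact case, $BG^\wedge_p\simeq BX(e,r,n)$, and $\mathcal F$ is the fusion system of $X(e,r,n)$.*

*Proof.* We have $H^*(T)=\mathbb F_p[x_1,\dots,x_n]$, with each $x_i$ of degree 2. By 4.1, $H^*(G)$ is the polynomial algebra generated by the first $n-1$ elementary symmetric functions of the $x_i^e$, together with
$$c=(x_1\cdots x_n)^{e/r}.$$
In particular $H_1(G)=0$. So $BG^\wedge_p$ is simply connected and $p$-complete, and has the cohomology of $G$.

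By 1.5(a), $BG^\wedge_p=BX$ for a connected $p$-compact group $X$, with maximal torus given by $T$. The Weyl group of $X$ contains $W$ and has order $e^nn!/r=|W|$. Thus $X=X(e,r,n)$.

By 1.5(c), the map $BS\to BX$ factors through a homomorphism from $S$ to a Sylow subgroup of $X$. This homomorphism is injective on $T$, and hence on $S$, because $C_S(T)=T$. A comparison of ranks and of groups of components shows that it is an isomorphism. So the fusion system $\mathcal E$ of $X$ is a fusion system on $S$, and it contains $\mathcal F$.

Let $P$ be $\mathcal E$-centric and let $\phi\in Aut_{\mathcal E}(P)$. By 1.5(c) it suffices to show that $\phi$ is in $\mathcal F$. The specialization $t^\gamma\mapsto1$ maps $D$ onto $End_k(L)$. It yields a homomorphism $G\to GL_{en}(k)$ which is the natural inclusion on $S$. So by 1.5(d) and 2.5(c), we have $\phi=c_g$ for some $g\in H$.

The group $H=G\,N_H(T)$ acts on $H^*(G)$. By the proof of 3.4, conjugation by $g$ multiplies the class $c$ by $\omega^{\nu(g)e/r}$. On the other hand $\phi$ fixes the restriction of $c$ to $P$, since $\phi$ is in $\mathcal E$. That restriction is non-zero: as $P$ is centric it contains the diagonal copy of $\mu$, on which $c$ restricts to a power of the polynomial generator. Hence $\omega^{\nu(g)e/r}\equiv1$ modulo $p$. This says that $g\in H_r$, and so $\phi$ is in $\mathcal F$. $\square$

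**5.4 (Theorems A1 and A2).** By 3.3, each group in Theorem A1 has Sylow $p$-subgroup $S$ and fusion system $\mathcal F_r$, where $r=e$ for $SL_n(D)$. In the finite case $\mathcal F_r=\mathcal F(k,r,n)$ by 2.5(c), 3.5 and 1.2. In the compact case the same holds by 3.6 and 5.3. This proves Theorem A1.

When $O=k[t^{\pm1/p^\infty}]$, the subgroups $(O^\times)^r$ and $1$ are $p$-divisible. So Theorem A2 is given by 5.1, 5.2 and 5.3. $\square$

## Section 6: Reductive groups over arbitrary fields

We now drop Hypothesis 2.1. Let $p$ be any prime, and let $\mathbf G$ be a connected reductive group over a field $K$, with absolute Galois group $\Pi$. Let $T\ne1$ be maximal among the subgroups of $\mathbf G(K)$ which are products of copies of $\mathbb Z/p^\infty$. Set
$$N=N_{\mathbf G(K)}(T),\qquad W=Aut_N(T),\qquad V=\mathbb Q_p\otimes Hom(\mathbb Z/p^\infty,T).$$
As $T$ has unbounded exponent, $K$ is not of characteristic $p$. Let $\epsilon:\Pi\to\mathbb Z_p^\times$ be the inverse of the cyclotomic character. The use of this character to study torsion in $\mathbf G(K)$ follows Serre [Se].

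The Zariski closure of $T$ is a $K$-torus. Its centralizer is a $K$-subgroup $\mathbf M$ which becomes a Levi subgroup over the separable closure. Let $\mathbf Z$ be the maximal central torus of $\mathbf M$, and let $\Lambda$ be its lattice of cocharacters. The groups $\Pi$ and $N$ act on $\Lambda$ through finite quotients, and the two actions commute.

**Lemma 6.1.** *The $N$-module $V$ is isomorphic to the $\epsilon$-eigenspace of $\Pi$ on $\Lambda\otimes\mathbb Q_p$. The character $\epsilon$ has finite order, and the character of $W$ on $V$ has its values in the field generated over $\mathbb Q$ by the values of $\epsilon$. In particular, it is rational if $p\le3$.*

*Proof.* The $p$-primary torsion of $\mathbf Z(K)$ is $(\Lambda\otimes\mu_{p^\infty})^\Pi$. By the maximality of $T$, the divisible part of this group is $T$. This identifies $V$ with the eigenspace.

As $V\ne0$, the character $\epsilon$ has finite order. The eigenspace, with its action of $N$, is defined over the field of values of $\epsilon$. For $p\le3$ the only roots of unity in $\mathbb Z_p$ are $\pm1$. $\square$

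**Lemma 6.2.** *Suppose that $W$ acts on $V$ as the reflection group $G_{29}$ with $p=5$, or as $G_{34}$ with $p=7$. Then $p=5$. Moreover there is such an example in which $\mathbf G$ is of type $E_8$, $\mathbf Z$ is a maximal torus, and the image of $\Pi$ on $\Lambda$ is generated by an element $w$ with $w^2=-1$.*

*Proof.* In both cases $V$ is irreducible of dimension $p-1$, its character is not real, and $W$ contains an element $x$ of order $p$.

Decompose $\Lambda\otimes\mathbb Q$ into a part coming from the center of $\mathbf G$ and parts $\Lambda_i$ coming from the absolutely almost simple factors $\mathbf G_i$. Since $\mathbf G$ is connected, $N$ acts trivially on the central part and preserves each $\Lambda_i$. The group $\Pi$ permutes the $\Lambda_i$.

As $V$ is irreducible, just one $\Pi$-orbit contributes to $V$, say that of $\Lambda_1$. Let $\Pi_1$ be the stabilizer of $\mathbf G_1$. Projection identifies $V$ with the $\epsilon$-eigenspace of $\Pi_1$ on $\Lambda_1\otimes\mathbb Q_p$. The character of $V$ is not real, so $\epsilon$ has order greater than 2 on $\Pi_1$. The $\epsilon^{-1}$-eigenspace is then a second summand of the same dimension, and thus
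$$\dim\Lambda_1\ge2(p-1)\ge8.\tag{$*$}$$

Suppose that $\mathbf G_1$ is of classical type. The space $\Lambda_1$ is an intersection of root hyperplanes. The elements of $\Pi_1$ and of $N$ act on it as restrictions of automorphisms of the root system. By $(*)$ the type is not $D_4$, so these automorphisms are signed permutations in the usual coordinates.

In types $B$, $C$ and $D$, the space $\Lambda_1$ has a basis of vectors with entries $0,\pm1$ and with disjoint supports. This basis is unique up to order and signs. In type $A$ the same is true after adjoining the line spanned by $(1,\dots,1)$. The group $\Pi_1$ acts on that line by $\pm1$, so the $\epsilon$-eigenspace is unchanged.

In all four types, then, $\Pi_1$ and $N$ permute the lines spanned by the basis vectors. Each $\Pi_1$-orbit of lines contributes at most one dimension to the $\epsilon$-eigenspace, and $N$ permutes these orbits. So $V$ is a direct sum of $p-1$ lines permuted by $W$. The element $x$ must fix each of these lines. As $\mathbb Q_p$ has no primitive $p$-th root of unity, $x$ acts trivially, which is a contradiction.

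So $\mathbf G_1$ is of exceptional type. By $(*)$ we get $p=5$, the type is $E_8$, and $\dim\Lambda_1=8$. The group $\Pi_1$ acts on $\Lambda_1\otimes\mathbb Q_5$ through $\epsilon$ and $\epsilon^{-1}$, which have order 4. Its image is therefore generated by an element $w$ with $w^2=-1$.

Let $K_1$ be the fixed field of $\Pi_1$. As $E_8$ has trivial center, the Weil restriction of $\mathbf G_1$ from $K_1$ is a direct factor of $\mathbf G$. The complementary factor contributes nothing to $T$ or to $W$. So we may replace $(\mathbf G,K)$ by $(\mathbf G_1,K_1)$. $\square$

**Lemma 6.3.** *The situation of 6.2 does not occur.*

*Proof.* Take an example of type $E_8$ as in 6.2, and let $\mathbf W=N_{\mathbf G}(\mathbf Z)/\mathbf Z$. Then $\mathbf W(K)$ is the centralizer of $w$ in the Weyl group of $E_8$. By [Sp] this centralizer is $G_{31}$, of order 46080. The subgroup of elements which lift to $\mathbf G(K)$ is $W$, of order 7680. We obtain a contradiction by showing that every element of $\mathbf W(K)$ lifts.

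For an extension $F$ of $K$, let $\delta_F:\mathbf W(F)\to H^1(F,\mathbf Z)$ be the connecting map. Thus $u$ lifts over $F$ if and only if $\delta_F(u)=0$. Let $E$ be the cyclic quartic extension of $K$ which splits $\mathbf Z$, and let $F$ now be its quadratic subfield. Over $F$ the Galois group acts on $\Lambda$ by $\pm1$, so $\mathbf W(F)$ is the whole Weyl group.

We claim that there exists $a\in H^1(F,\mathbf Z)$ such that
$$\delta_F(u)=a-u\cdot a\qquad\text{for all }u\in\mathbf W(F).\tag{$*$}$$
Indeed, consider the Chevalley involution $x_\alpha(s)\mapsto x_{-\alpha}(-s)$ of the split group of type $E_8$. It inverts the split torus, and it fixes each of the elements $x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$. Twist the split group by this involution along $E/F$. The result is a group with maximal torus $\mathbf Z_F$, in which the whole Weyl group lifts.

The pair $(\mathbf G_F,\mathbf Z_F)$ has the same Galois action on its root datum. So it is a twist of that pair by a cocycle with values in the group of automorphisms which centralize the torus. This group is $\mathbf Z$ itself. Twisting by a cocycle with class $a$ adds $a-u\cdot a$ to $\delta_F(u)$, and this proves $(*)$.

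Let $x\in W$ have order 5. Then $x$ lifts, so $x\cdot a=a$. The eigenvalues of $x$ on $V$, and hence on $\Lambda$, are primitive fifth roots of unity. So $1+x+\cdots+x^4$ annihilates $\mathbf Z$, and $5a=0$. But $H^1(F,\mathbf Z)$ is annihilated by $[E:F]=2$. Hence $a=0$ and $\delta_F=0$.

Finally, $\Lambda$ is a free module over $\mathbb Z[w]\cong\mathbb Z[i]$, so it is induced from the subgroup $\langle w^2\rangle$. That is, $\mathbf Z$ is the Weil restriction of an $F$-torus. By Shapiro's lemma the restriction map $H^1(K,\mathbf Z)\to H^1(F,\mathbf Z)$ is injective. Thus $\delta_K=0$, as required. $\square$

**6.4 (Theorem B).** Assume (1). The identity component of the Sylow subgroup is a subgroup $T$ as above, and $Aut_{\mathbf G(K)}(T)$ is the Weyl group of $X$. The characters of $G_{12}$ and $G_{24}$ are irrational, so these two groups are excluded by 6.1. The groups $G_{29}$ and $G_{34}$ are excluded by 6.2 and 6.3. Thus (2) holds.

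Assume (2), and refer to the list in 1.5(b). If $W$ is rational then $X$ comes from a compact connected Lie group. Its fusion system is then that of $\mathbf G(\overline{\mathbb F}_\ell)$, where $\mathbf G$ is the corresponding split group ([FM], and [BLO4, section 4]). If $(W,p)=(G_{31},5)$ then the fusion system is that of $E_8(K)$, for a suitable algebraic extension $K$ of a finite field ([BM], and [BLO4, section 8]).

There remains the case $W=G(e,r,n)$, with $2<e\mid p-1$ and $n\ge p$. Choose a prime $\ell$ of order $e$ modulo $p$, and let $k$ be the union of the fields of order $\ell^{p^j}$. This puts us in the compact case. Set $K=O=k((t))$, and let
$$\mathbf G=\{(g,y)\in \mathbf{GL}_n(D)\times\mathbf G_m\mid \mathrm{Nrd}(g)=y^r\}.$$
Over the separable closure, $\mathbf G$ is the kernel of a primitive character of $\mathbf{GL}_{en}\times\mathbf G_m$. So $\mathbf G$ is connected and reductive. The group $\mathbf G(K)$ maps onto the group $G$ of Theorem A1, with a finite central kernel of order prime to $p$. Hence $\mathbf G(K)$ has the same Sylow $p$-subgroup and fusion system as $G$, and (1) follows from Theorem A1. $\square$
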